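\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\B{\mathbb B}
\def\O{\mathcal O}
\def\G{\mathcal G}
\def\Q{\mathcal Q}
\def\g{\mathfrak g}
\def\phi{\varphi}
\def\eps{\varepsilon}
\def\id{\operatorname{id}}
\def\Aut{\operatorname{Aut}}
\begin{document}

\title{The product property for holomorphic fibre bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the product formulas for the Kobayashi-Royden pseudometric, the
Lempert function and the Kobayashi pseudodistance to holomorphic fibre bundles
with an arbitrary fibre. A similar result for Runge approximation answers a
question of Forstneri\v c and L\'arusson.
\end{abstract}
\maketitle

Denote by $\D$ the unit disc. For a connected complex manifold $M,$ points
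$b,b'\in M$ and a vector $X\in T_bM,$ put (with $\inf\emptyset=1$)
$$\aligned
l_M(b,b')&=\inf\{|\alpha|:\exists f\in\O(\D,M):f(0)=b,\ f(\alpha)=b'\},\\
\kappa_M(b;X)&=\inf\{|\alpha|:\exists f\in\O(\D,M):f(0)=b,\ \alpha f'(0)=X\}.
\endaligned$$
These are the Lempert function and the Kobayashi-Royden pseudometric. The
Kobayashi pseudodistance $k_M$ is the largest pseudodistance below
$\tanh^{-1}l_M.$ All three have the \textit{product property}: on $M\times Y$
each of them is the maximum of the corresponding functions of the factors
(cf.~\cite{Kob}).

Let now $\pi:E\to M$ be a locally trivial holomorphic fibre bundle with fibre
$Y,$ where $M$ and $Y$ are connected and second countable. The analytic discs
in $E$ are understood in three cases. If $Y$ is Kobayashi hyperbolic, then the
transition functions are locally constant by a theorem of H.~L.~Royden
\cite{Roy}; moreover, $E$ is hyperbolic if and only if $M$ and $Y$ are
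(P.~Kiernan \cite{Kie}, S.~Nag \cite{Nag}). If the structure group is a complex
Lie group, then the pull-back of $E$ to any disc is trivial by H.~Grauert's
theorem \cite{Gra}. If $Y$ is an Oka manifold, then the Oka principle applies
(see \cite{Gro,For}). In general, $\Aut Y$ is infinite dimensional, and even a
bundle over $\D$ need not be trivial (J.-P.~Demailly \cite{Dem}). For an
arbitrary fibre it seems to have been unknown whether discs in $M$ lift to $E$
at all.

Our purpose is to prove that the product property holds with no assumption on
the fibre or on the structure group.
\smallskip

A trivialization $E|_U\cong U\times Y$ identifies the fibres over any two
points of $U.$ Given a path in $M,$ divide it into arcs lying in domains of
trivializations and compose these identifications. We call the resulting
biholomorphism between the fibres over the end points a \textit{transport}
along the path. It depends on the choices made.

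\begin{theorem}\label{prod}
{\rm(a)} In every local trivialization of $E$ one has
$$\kappa_E((b,y);(X,Z))=\max\{\kappa_M(b;X),\kappa_Y(y;Z)\}.$$

{\rm(b)} Let $M$ be simply connected and identify $Y$ with one of the fibres.
If $y,y'\in Y$ are obtained from $e,e'\in E$ by any transports, then
$$\aligned
l_E(e,e')&=\max\{l_M(\pi(e),\pi(e')),l_Y(y,y')\},\\
k_E(e,e')&=\max\{k_M(\pi(e),\pi(e')),k_Y(y,y')\}.
\endaligned$$
\end{theorem}

For a general base, (b) applies to the pull-back $\tilde E$ of $E$ to the
universal covering of $M,$ and $l_E,$ $k_E$ are the infima of $l_{\tilde E},$
$k_{\tilde E}$ over all lifts of the two points.

Runge approximation has the product property as well. As usual, a map is said
to be holomorphic on a compact set if it is holomorphic in a neighbourhood of
that set.

\begin{theorem}\label{runge}
Let $P_1\subset P\subset\C^m$ be compact convex sets and let
$\phi=(f,h):P_1\to U\times Y\cong E|_U$ be holomorphic. Then $\phi$ is a
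uniform limit on $P_1$ of holomorphic maps $P\to E$ if and only if $f$ and $h$
are uniform limits on $P_1$ of holomorphic maps $P\to M$ and $P\to Y,$
respectively.
\end{theorem}

A.~Alarc\'on and F.~Forstneri\v c \cite[Definition 7.11]{Ala-For} introduced
the \textit{local spray approximation property} (LSAP). A manifold $Y$ has it
if every point has a neighbourhood $V$ as follows: for closed discs
$\Delta\subset\Delta'$ in $\C,$ the closed unit ball $\B\subset\C^N$ and any
holomorphic $h:\Delta\times\B\to V,$ there is an $r\in(0,1)$ such that $h$ is a
uniform limit on $\Delta\times r\B$ of holomorphic maps
$\Delta'\times r\B\to Y.$ (Closed Jordan domains in place of round discs give
the same notion: compose with a polynomial close to a Riemann map.)
F.~Forstneri\v c and F.~L\'arusson proved that, if $Y$ is Oka, then $E$ has
LSAP if and only if $M$ has it. They asked whether it suffices that $Y$ has
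LSAP \cite[Corollary 5.6 and Problem 5.7]{For-Lar2}. The answer is positive.

\begin{corollary}\label{lsap}
$E$ has LSAP if and only if both $M$ and $Y$ have LSAP.
\end{corollary}

Recently the Oka property itself was characterized by a local approximation
condition \cite{ADGWX}. We do not use that result; note that Theorem
\ref{runge} concerns a single map and requires nothing of $M$ or $Y.$

Our last theorem gives global lifts and extends Royden's result.

\begin{theorem}\label{lift}
{\rm(a)} Let $\Sigma$ be a connected Stein manifold and let $f\in\O(\Sigma,M)$
be homotopic to a constant. For any $s\in\Sigma$ and $e\in\pi^{-1}(f(s))$ there
is a $\phi\in\O(\Sigma,E)$ with $\pi\circ\phi=f$ and $\phi(s)=e.$

{\rm(b)} Let $n=\dim Y\ge1.$ If no holomorphic map $\C\times\D^{n-1}\to Y$ has
rank $n$ at some point, then the transition functions of $E$ are locally
constant.
\end{theorem}

In particular, every holomorphic fibre bundle over a contractible Stein
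manifold has a holomorphic section through each of its points. Further, $E$ is
Brody hyperbolic (i.e.~contains no nonconstant entire curve) if and only if $M$
and $Y$ are, and a bundle with Brody hyperbolic fibre over a simply connected
base is trivial.

In (a) it is not enough that $f$ has a continuous lift. Indeed, the quotient of
$\C\times\{\operatorname{Im}w>0\}$ by $(\zeta,w)\mapsto(\zeta+1,w+1)$ is a
bundle over $\C\setminus\{0\}$ with contractible fibre, and it has no
holomorphic section by Liouville's theorem.
\smallskip

\textit{Problem.} Our approximation argument is limited to convex sets. Is $E$
an Oka-1 manifold in the sense of \cite{Ala-For} whenever $M$ and $Y$ are Oka-1
and $M$ is simply connected?
\smallskip

The proofs rest on three lemmas. A \textit{holomorphic family} on a complex
manifold $P$ is a map $g:P\to\Aut Y$ such that $(p,y)\mapsto g(p)y$ is
holomorphic. Then $p\mapsto g(p)^{-1}$ is a holomorphic family, too. The family
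is \textit{entire} if $P=\C^m.$ If $g$ is defined near $0\in\C$ and $g(0)=\id,$
the holomorphic vector field $g'(0)$ on $Y$ is called the \textit{velocity} of
$g.$ The families $g_1(a_1\zeta)g_2(a_2\zeta)$ and $hg(\zeta)h^{-1}$ show that
the velocities form a linear space invariant under $\Aut Y.$ Let $\g$ be its
closure in the compact-open topology. Differentiating $g(\zeta)^\ast W$ at
$\zeta=0$ for $W\in\g,$ we see that $\g$ is a Lie algebra. If $g$ is any
holomorphic family and $\theta$ is a partial derivative with respect to $p,$
then $(\theta g)g^{-1}$ is a holomorphic map with values in $\g.$

The first lemma is a Runge theorem for $\Aut Y.$ For $Y=\C^n$ it belongs to
the parametric Anders\'en-Lempert theory; see \cite{For-Lar1} and the
references there. We use the time-splitting method of that theory
\cite{And-Lem}. The point is that no complete vector fields are needed, because
each factor is used only for a short time.

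\begin{lemma}\label{aut}
Let $g$ be a holomorphic family on a closed ball $K\subset\C^m.$ Then there are
entire families $g_\nu$ such that $g_\nu^{\pm1}\to g^{\pm1}$ uniformly on
$K\times L$ for every compact $L\subset Y.$ In particular, the velocities of
entire families are dense in $\g.$
\end{lemma}

\begin{proof}
Fix a complete Hermitian metric on $Y.$ We may assume that $K$ is centred at
$0$ and $g(0)=\id.$ First we approximate $g^{\pm1}$ on $K\times L$ by a family
which is holomorphic on a given larger ball $K'.$

The automorphisms $g(\tau p),$ $0\le\tau\le1,$ form the flow of the
time-dependent field
$V_\tau(p)=(\partial_\tau g(\tau p))g(\tau p)^{-1}\in\g.$ Choose a compact set
$L'$ whose interior contains all its trajectories that start or end in $L,$ for
all $p\in K.$ Let $\eps>0.$ Divide $[0,1]$ into intervals on each of which
$V_\tau$ varies by less than $\eps$ on $K\times L'.$ On one such interval $I,$
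freeze $\tau,$ take a Taylor polynomial in $p$ and approximate its coefficients
by velocities. We get polynomials $q_j$ and families $h_j$ with velocities
$W_j$ such that
$$\Big|V_\tau(p)-\sum_{j=1}^rq_j(p)W_j\Big|<2\eps\quad
\text{on }L',\quad\tau\in I,\ p\in K.$$
For all sufficiently small $s$ the family
$$\Gamma_s(p):=h_1(sq_1(p))\circ\dots\circ h_r(sq_r(p))$$
is holomorphic on the whole of $K',$ and $(\partial_s\Gamma_s)\Gamma_s^{-1}$
differs from $\sum q_jW_j$ by less than $\eps$ on $K\times L'.$ Subdivide each
$I$ into correspondingly short intervals $[\sigma,\sigma'].$ Put $\gamma_0=\id$
and, successively, $\gamma_{\sigma+s}=\Gamma_s\circ\gamma_\sigma$ for
$0\le s\le\sigma'-\sigma.$ Then $\gamma_1$ is a holomorphic family on $K',$ and
$\gamma_\tau$ is the flow of a field which is $3\eps$-close to $V_\tau$ on
$K\times L'.$ By Gronwall's inequality, $\gamma_1^{\pm1}\to g^{\pm1}$ on
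$K\times L$ as $\eps\to0.$

Repeat this along exhaustions of $\C^m$ and $Y,$ with summable errors. The
families and their inverses converge locally uniformly on $\C^m\times Y.$ The
two limits are inverse to each other, so we obtain an entire family.

For the last claim take $m=1$ and apply the Cauchy estimates to
$g_\nu(\zeta)g_\nu(0)^{-1}.$
\end{proof}

For a holomorphic map $u:P\to Y$ let $\G_u\subset u^\ast TY$ be the sheaf of
$\O_P$-modules generated by all $V\circ u,$ $V\in\g.$ Recall that a directed
family of coherent subsheaves of a coherent sheaf is stationary near every
compact set, and that the sections of a coherent subsheaf form a closed space
(cf.~\cite{Gra-Rem}). Hence $\G_u$ is coherent, and Lemma \ref{aut} and Taylor
expansion give, respectively:
\smallskip

(G1) near any compact subset of $Y,$ the sheaf $\G_{\id}$ is generated by
finitely many velocities of entire families;

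(G2) if $W:P\to\g$ is holomorphic, then $p\mapsto W(p)(u(p))$ is a section of
$\G_u.$
\smallskip

We say that $u(p,w)$ is \textit{horizontal in $w$} if all
$\partial u/\partial w_j$ are sections of $\G_u,$ and \textit{dominating in
$w$} if, in addition, they generate $\G_u.$ If $u$ is horizontal in $w,$ then
$u(p,w(p,w'))$ is horizontal in $w'$ by the chain rule. If $g$ is a holomorphic
family and $\hat u=gu,$ then
\begin{equation}\label{change}
dg(V\circ u)=(g_\ast V)\circ\hat u,\qquad
\theta\hat u=dg(\theta u)+((\theta g)g^{-1})\circ\hat u.
\end{equation}
By (G2), $dg$ maps $\G_u$ onto $\G_{\hat u},$ and $\hat u$ is horizontal in the
same variables as $u.$ So the sheaf $\G_u$ and horizontality make sense for a
map $u$ into $E$: use the fibre component $u_Y$ of $u$ in any trivialization.
The identity of $E$ gives a coherent sheaf $\G_E$ of vertical vector fields.

Part (b) of the next lemma adapts M.~Gromov's composed sprays \cite{Gro} to
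sheaves of nonconstant rank. The computation in (c) goes back to R.~Hermann
\cite{Her}.

\begin{lemma}\label{fact}
Let $K\subset\C^d$ be a compact convex set.

{\rm(a)} Let $S(p,w)$ and $T(p,x)$ be maps into $Y,$ holomorphic on
$K\times\{0\},$ with $S(p,0)\equiv T(p,0).$ If $S$ is dominating in $w$ and $T$
is horizontal in $x,$ then $T(p,x)\equiv S(p,\omega(p,x))$ for some $\omega$
holomorphic on $K\times\{0\}$ with $\omega(p,0)\equiv0.$

{\rm(b)} Let $F:K\times[0,1]\to Y$ be holomorphic, and horizontal in the last
variable $\tau.$ Then $F(p,1)=\gamma(v(p))F(p,0)$ near $K,$ where $\gamma$ is
an entire family with $\gamma(0)=\id$ and $v$ is holomorphic on $K.$

{\rm(c)} Let $V_1,\dots,V_r\in\g$ satisfy $[V_i,V_j]=\sum_lc_{ij}^lV_l$ in a
coordinate chart $\Omega\subset Y.$ Let $u(\tau,p)\in\Omega$ satisfy
$\partial_\tau u=\sum_la_l(\tau,p)V_l\circ u$ for $0\le\tau\le1,$ all data
being holomorphic. Let $\theta$ be a partial derivative with respect to $p.$ If
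$\theta u=\sum_lb_lV_l\circ u$ for $\tau=0,$ then this holds for all $\tau,$
provided that the $b_l$ are continued as the solutions of
\begin{equation}\label{ode}
\partial_\tau b_l=\theta a_l-\sum_{i,j}a_ib_j\,c_{ij}^l\circ u.
\end{equation}
\end{lemma}

\begin{proof}
(a) Let $V_1,\dots,V_r\in\g$ generate $\G_{\id}$ near $S(K\times\{0\}).$ By
Cartan's Theorem B there are holomorphic functions $a_{ij}(p,x)$ and
holomorphic maps $\eta_j(p,w)$ on convex neighbourhoods of $K\times\{0\}$ with
$$\partial T/\partial x_i=\sum_ja_{ij}V_j\circ T,\qquad
V_j\circ S=d_wS(\eta_j).$$
For small $x$ the problem
$$w'(\tau)=\sum_{i,j}x_ia_{ij}(p,\tau x)\eta_j(p,w(\tau)),\quad w(0)=0,$$
has a solution on $[0,1],$ holomorphic in $(p,x).$ Both $S(p,w(\tau))$ and
$T(p,\tau x)$ solve the equation $y'=\sum x_ia_{ij}(p,\tau x)V_j(y)$ with the
same initial value. So $\omega(p,x):=w(1)$ is as required.

(b) By (G1), choose entire families $g_1,\dots,g_r$ whose velocities $V_j$
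generate $\G_{\id}$ near $F(K\times[0,1]).$ Put
\begin{equation}\label{Gamma}
\Gamma(w):=g_1(w_1)\circ\dots\circ g_r(w_r),\quad w\in\C^r,
\end{equation}
and $S(p,\tau,w):=\Gamma(w)F(p,\tau).$ Then
$\partial S/\partial w_j=W_j(w)\circ S,$ where $W_j:\C^r\to\g$ is holomorphic
and $W_j(0)=V_j.$ By (G2), $\partial S/\partial w_j$ is congruent to
$V_j\circ S$ modulo $\sum w_i\G_S.$ Nakayama's lemma shows that $S$ is
dominating in $w$ near $K\times[0,1]\times\{0\}.$ Apply (a) on $K\times[0,1]$
with $T(p,\tau,x)=F(p,\tau+x).$ For a large integer $N$ we get
$$F(p,\tau+1/N)=\Gamma(\omega(p,\tau,1/N))F(p,\tau).$$
Compose these identities for $\tau=0,1/N,\dots,(N-1)/N.$

(c) We have $[V_i,V_j]=DV_j\cdot V_i-DV_i\cdot V_j.$ So, by (\ref{ode}), both
$\theta u$ and $\sum b_lV_l\circ u$ solve the linear equation
$$\partial_\tau y=\sum_la_lDV_l(u)y+\sum_l(\theta a_l)V_l(u).$$
They agree for $\tau=0,$ hence for all $\tau.$
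\end{proof}

Write $y\sim y'$ if $y'=g(1)y$ for an entire family $g$ on $\C$ with
$g(0)=\id.$ This is an equivalence relation preserved by $\Aut Y$; we call its
classes \textit{orbits}. By Lemma \ref{fact}(b) with $K$ a point, a map from a
connected manifold to $Y$ which is horizontal in all variables takes its values
in one orbit. This applies to $p\mapsto g(p)y$ for any holomorphic family $g.$
Thus the transition functions of $E$ permute the orbits in a locally constant
way, and the orbits in the fibres of $E$ are the points of a covering space of
$M.$ Therefore:
\smallskip

(T) The orbit of a transported point depends only on the orbit of the initial
point and on the homotopy class of the path. If $u:[0,1]\to E$ is holomorphic
and horizontal, then $u(1)$ lies in the orbit of any transport of $u(0)$ along
$\pi\circ u.$
\smallskip

The third lemma is a holomorphic covering homotopy theorem. It takes the place
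of the triviality of bundles over convex sets. Its last step is
F.~Forstneri\v c's method of gluing sprays (see \cite[Chapter 5]{For}).

\begin{lemma}\label{main}
Let $K\subset\C^m\times\C^k$ be a compact convex set such that $(z,0)\in K$
whenever $p=(z,t)\in K.$ Put $K_0=K\cap\{t=0\}.$ Let $E$ be a holomorphic
bundle with fibre $Y$ over a neighbourhood of $K,$ and call a holomorphic
section horizontal if it is horizontal in $t.$

{\rm(a)} Every holomorphic section $\sigma$ over a neighbourhood of $K_0$ in
$\{t=0\}$ extends to a horizontal section on $K_0.$

{\rm(b)} Let $K_1$ be compact and convex, $K_0\subset K_1\subset K,$ and let
$F$ be a horizontal section on $K_1.$ Then there is a horizontal section
$\tilde F$ on $K$ which is as close to $F$ on $K_1$ as we wish, and has the
same $1$-jet as $F$ at the points of $\{t=0\}$ near $K_0.$

Moreover, let $p^\ast=(z^\ast,t^\ast)\in K\setminus K_1,$ and let $e^\ast$ lie
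in the orbit of a transport of $F(z^\ast,0)$ along the segment from
$(z^\ast,0)$ to $p^\ast.$ Then we can also achieve $\tilde F(p^\ast)=e^\ast.$
\end{lemma}

\begin{proof}
We use Y.-T.~Siu's theorem \cite{Siu} that a locally closed Stein submanifold
of a complex manifold has a Stein neighbourhood.

\textit{STEP 1.} We prove (a). By (\ref{change}), the fields
$\partial/\partial t_i$ given by two trivializations of $E$ differ by a section
of $\G_E.$ So Theorem B, on a Stein neighbourhood of $\sigma(K_0),$ gives
fields $\xi_i$ such that $\xi_i-\partial/\partial t_i$ is a section of $\G_E$
in every trivialization. For small $t$ let $F(z,t)$ be the image of $\sigma(z)$
under the time-one map of $\sum t_i\xi_i,$ the coefficients being regarded as
constants. This is a section extending $\sigma.$ Locally, the fibre component
of the trajectory is as in Lemma \ref{fact}(c), with $V_l$ generating
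$\G_{\id},$ and its initial value does not depend on $t.$ Hence $F$ is
horizontal.

\textit{STEP 2.} We reduce (b) to the extension across one small cap. Choose
$\delta>0$ such that $E$ is trivial over every ball of radius $2\delta$ with
centre in $K.$ A \textit{cut} replaces a compact convex set $Q\supset K_1$ by
$Q\cap\{\lambda\le0\},$ where $\lambda$ is a real affine function, $\lambda<0$
on $K_1,$ and $Q\cap\{\lambda\ge0\}$ is empty or has diameter less than
$\delta.$ Let $\Q$ be the family of all sets obtained from $K$ by finitely many
cuts. It is closed under finite intersections, so every neighbourhood of
$Q_\infty:=\bigcap\Q$ contains a member of $\Q.$

We claim that $Q_\infty=K_1.$ Otherwise some closed ball, with centre $c,$
contains $K_1$ but not $Q_\infty.$ Let $q\in Q_\infty$ be farthest from $c.$
Put $R=|q-c|$ and
$$\lambda(p)=\operatorname{Re}\langle p-c,q-c\rangle/R-R+\eps.$$
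For small $\eps>0$ we have $\lambda<0$ on $K_1,$ and the set
$\{|p-c|<R+\eps,\ \lambda\ge0\}$ has diameter less than $\delta.$ Some
$Q\in\Q$ lies in $\{|p-c|<R+\eps\}.$ Cutting it by $\lambda$ removes $q,$ which
is impossible.

Thus some member of $\Q$ lies in the domain of $F$ and misses $p^\ast.$ We undo
the cuts one at a time. So let $F$ be horizontal on $A,$ where
$$A=Q\cap\{\lambda\le0\},\quad B=Q\cap\{\lambda\ge0\}\neq\emptyset,\quad
C=A\cap B$$
come from one cut. It suffices to find a horizontal $\tilde F$ on $Q,$ close to
$F$ on $A$ and with the same $1$-jet along $\{t=0\},$ such that
$\tilde F(p^\ast)=F(p^\ast)$ if $p^\ast\in A$ and $\tilde F(p^\ast)=e^\ast$ if
$p^\ast\in B\setminus A.$ Note that $t\neq0$ on $B.$ Note also that
$p_\tau:=(z,\tau t)\in A$ for $p=(z,t)\in A$ and $0\le\tau\le1.$

\textit{STEP 3.} We include $F$ in a family of sections over $A.$ By Siu's
theorem and Cartan's Theorem A, finitely many sections of $\G_E$ generate this
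sheaf near $F(A).$ Let $\eta_1,\dots,\eta_N$ be their products with the
functions $t_1^2,\dots,t_k^2.$ They generate $\G_E$ near $F(C).$ Let $S(p,w)$
be the image of $F(p)$ under the time-one map of $\sum w_j\eta_j.$ Then $S$ is
holomorphic on $A\times\{0\},$ and each $S(\cdot,w)$ is a section with the same
$1$-jet as $F$ along $\{t=0\}.$

Locally, write $\eta_j=\sum_le_{jl}(p,y)V_l(y)$ with $V_l\in\g$ generating
$\G_{\id}.$ The fibre component $u(\tau,p,w)$ of the trajectory is as in Lemma
\ref{fact}(c), with $a_l=\sum_jw_je_{jl}(p,u).$ Taking
$\theta=\partial/\partial t_i$ and $\theta=\partial/\partial w_j,$ we see that
$S$ is horizontal in $(t,w).$ In the second case we start with $b_l=0,$ and
(\ref{ode}) gives $b_l(1,p,0)=e_{jl}(p,F_Y(p)).$ So $\partial S/\partial w_j$
is congruent to $\eta_j\circ S$ modulo $\sum w_i\G_S.$ By Nakayama's lemma, $S$
is dominating in $w$ near $C\times\{0\}.$

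\textit{STEP 4.} We construct a family of sections over $B$ whose parameter
runs through a whole Euclidean space. Take $0=\tau_0<\dots<\tau_n=1$ with
$(\tau_i-\tau_{i-1})|t|<\delta$ on $K.$ Since $B$ has diameter less than
$\delta,$ the bundle is trivial near
$\{p_\tau:p\in B,\ \tau_{i-1}\le\tau\le\tau_i\}.$ Let $\chi_i$ be the fibre
component of such a trivialization. The transition from $\chi_i$ to
$\chi_{i+1}$ over the point $p_{\tau_i}$ is a holomorphic family $g_i(p)$ on
$B.$

The map $\chi_iS(p_\tau,w)$ is holomorphic on
$C\times\{0\}\times[\tau_{i-1},\tau_i]$ and horizontal in $\tau.$ By Lemma
\ref{fact}(b),
$$\chi_iS(p_{\tau_i},w)=\gamma_i(v_i(p,w))\,\chi_iS(p_{\tau_{i-1}},w)$$
near $C\times\{0\},$ with entire families $\gamma_i.$ Further,
$S(p_0,w)=F(z,0),$ and this map is holomorphic for $p$ near $B.$ For such $p$
and for arbitrary $x=(x_1,\dots,x_n)$ define a point $H(p,x)$ over $p$ by
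$$\chi_nH(p,x)=\gamma_n(x_n)g_{n-1}(p)\gamma_{n-1}(x_{n-1})\cdots
g_1(p)\gamma_1(x_1)\chi_1F(z,0).$$
Since $F(z,0)$ does not depend on $(t,x),$ the map $H$ is horizontal in $(t,x)$
by (\ref{change}). With $v=(v_1,\dots,v_n)$ we have
\begin{equation}\label{HS}
H(p,v(p,w))=S(p,w)\quad\text{near }C\times\{0\}.
\end{equation}

Suppose that $p^\ast\in B\setminus A.$ The point $H(p^\ast,0)$ is a transport
of $F(z^\ast,0)$ along the segment, so it lies in the orbit of $e^\ast$ by (T).
In this case we put one more entire family $\gamma_{n+1}(x_{n+1})$ in front of
the product, with $\gamma_{n+1}(0)=\id$ and $v_{n+1}\equiv0,$ so that
$H(p^\ast,x^\ast)=e^\ast$ for some $x^\ast.$

\textit{STEP 5.} Now we glue. In the trivialization $\chi_n,$ apply Lemma
\ref{fact}(a) to $S(p,w+w')$ and $H(p,v(p,w)+x),$ with $(p,w)$ as the
parameter. This is possible by Step 3 and (\ref{HS}), and it gives
\begin{equation}\label{omega}
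S(p,w+\omega(p,w,x))=H(p,v(p,w)+x),\quad\omega(p,w,0)=0,
\end{equation}
near $C\times\{0\}\times\{0\}.$ Take a smoothly bounded strongly convex domain
$D\supset Q,$ a number $\eps>0$ and a ball $W$ about $0\in\C^N,$ and put
$$A'=D\cap\{\lambda<\eps\},\quad B'=D\cap\{\lambda>-\eps\},\quad C'=A'\cap B'.$$
We choose $D,$ $\eps,$ $W$ so small that $S$ is holomorphic and horizontal on
$\overline{A'}\times\overline W,$ $H$ is defined over $\overline{B'},$ and
(\ref{omega}) holds near $\overline{C'}\times\overline W\times\{0\}.$ If
$p^\ast\in B\setminus A,$ we also take $\eps<\lambda(p^\ast).$

Approximate $v$ on the convex set $\overline{C'}\times\overline W$ by an entire
map $\tilde v.$ If $p^\ast\in B\setminus A,$ we may assume that
$\tilde v(p^\ast,\cdot)\equiv x^\ast.$ Indeed, add the term
$e^{j(\ell(p)-\ell(p^\ast))}(x^\ast-\tilde v(p^\ast,w)),$ where $\ell$ is
complex affine, $\operatorname{Re}\ell=\lambda,$ and $j$ is large. The map
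$\psi(p,w):=\omega(p,w,\tilde v(p,w)-v(p,w))$ is then as small as we wish on
$C'\times W,$ and
\begin{equation}\label{psi}
S(p,w+\psi(p,w))=H(p,\tilde v(p,w)).
\end{equation}

On $D$ the $\bar\partial$-equation for bounded smooth closed $(0,1)$-forms has
a linear solution operator $\Lambda$ which is bounded in the supremum norm
(cf.~\cite{Hen-Lei}). Let $\rho$ be a smooth function of $\lambda,$ equal to
$0$ for $\lambda\le-\eps/2$ and to $1$ for $\lambda\ge\eps/2.$ The formulas
$$T_Af=\rho f-\Lambda(f\bar\partial\rho),\qquad
T_Bf=(\rho-1)f-\Lambda(f\bar\partial\rho)$$
define bounded linear operators from $H^\infty(C')^N$ to $H^\infty(A')^N$ and
$H^\infty(B')^N,$ with $T_Af-T_Bf=f$ on $C'.$ If $p^\ast\in A,$ subtract the
constant $T_Af(p^\ast)$ from both. These operators do not depend on $\psi.$ So,
by the Cauchy estimates, $f\mapsto\psi(\cdot,T_Bf(\cdot))$ is a contraction of
the ball $\{\|f\|\le\|\psi\|\}$ once $\|\psi\|$ is small. Let $f$ be its fixed
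point, $\alpha=T_Af$ and $\beta=T_Bf.$ Then $\alpha=\beta+\psi(\cdot,\beta)$ on
$C'.$ By (\ref{psi}),
$$\tilde F(p):=\begin{cases}S(p,\alpha(p)),&p\in A',\\
H(p,\tilde v(p,\beta(p))),&p\in B',\end{cases}$$
is a well-defined section on $D.$ It is horizontal by the chain rule. It has
the required $1$-jet by Step 3, and it is close to $F$ on $A$ since $\alpha$ is
small. Finally, $\alpha(p^\ast)=0$ if $p^\ast\in A,$ while
$\tilde F(p^\ast)=H(p^\ast,x^\ast)=e^\ast$ if $p^\ast\in B\setminus A.$
\end{proof}

With Lemma \ref{main} at hand we can pass from maps into $M\times Y$ to maps
into $E$ and back.

\begin{proof}[Proof of Theorems \ref{prod} and \ref{runge}]
Let $0\in P_1\subset P\subset\C^m$ be compact convex sets and let $f:P\to M$ be
holomorphic with $f(P_1)\subset U,$ where $E|_U\cong U\times Y.$ We use this
trivialization to identify $Y$ with the fibre over $f(0).$

\textit{STEP 1.} Let $h:P\to Y$ be holomorphic. Pull $E$ back to $K=P\times P$
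by $(z,t)\mapsto f(t).$ The section $F(z,t)=(f(t),h(z))$ is horizontal on
$K_1=P\times P_1.$ Take $\tilde F$ from Lemma \ref{main}(b) and put
$\phi(z):=\tilde F(z,z).$ Then $\phi:P\to E$ is a holomorphic lift of $f.$ It
is as close to $(f,h)$ on $P_1$ as we wish, and it has the same $1$-jet at $0.$

\textit{STEP 2.} Conversely, let $\phi:P\to E$ be a holomorphic lift of $f.$
Pull $E$ back to $K=\{(z,t):z\in P,\ z+t\in P\}$ by $(z,t)\mapsto f(z+t).$
Lemma \ref{main}, with $\sigma=\phi$ and $K_1=K_0,$ gives a horizontal section
$\tilde F$ on $K$ with $\tilde F(z,0)=\phi(z).$ Then $h(z):=\tilde F(z,-z)$ is
a holomorphic map $P\to Y,$ and $h(0)=\phi(0).$ The curve
\begin{equation}\label{curve}
[0,1]\ni\tau\mapsto\tilde F(z,(\tau-1)z)
\end{equation}
is horizontal, lies over $\tau\mapsto f(\tau z),$ and joins $h(z)$ to
$\phi(z).$ For $z$ near $P_1$ it lies over $U.$ So Lemma \ref{fact}(b) gives
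$\phi_Y=\gamma(v)h$ near $P_1,$ with an entire family $\gamma.$ Let $\tilde v$
be a polynomial map close to $v$ on $P_1$ and with the same $1$-jet at $0.$
Then $\gamma(\tilde v)h:P\to Y$ is holomorphic. It is as close to $\phi_Y$ on
$P_1$ as we wish, and it has the same $1$-jet at $0.$

\textit{STEP 3.} To get Theorem \ref{runge}, translate so that $0\in P_1$ and
apply Steps 1 and 2 to the approximating maps. Their projections send $P_1$
into $U$ as soon as the approximation is close enough.

For Theorem \ref{prod} take $P=\overline\D$ and $P_1=\{0\}$; in the definitions
of $l$ and $\kappa$ it suffices to use maps holomorphic on $\overline\D.$ By
Steps 1 and 2, the discs in $E$ and the discs in $M\times Y$ centred at $(b,y)$
have the same set of derivatives at $0.$ This is (a).

For the first formula in (b) put $b=\pi(e)$ and $b'=\pi(e').$ Apply to $y$ and
$y'$ the inverse of the transport that takes $e$ to $y.$ Then we may assume
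that $Y$ is the fibre over $b$ and $y=e.$

Let $\max\{l_M(b,b'),l_Y(y,y')\}<r<1.$ There are discs $f,h$ with
$(f,h)(0)=(b,y)$ and $(f,h)(r)=(b',y').$ Since $M$ is simply connected, (T)
shows that $e'$ lies in the orbit of any transport of $y'$ along $f|_{[0,r]}.$
So in Step 1 we may take $p^\ast=(r,r)$ and $e^\ast=e'.$ We get $\phi(0)=e$ and
$\phi(r)=e',$ whence $l_E(e,e')\le r.$

Conversely, let $l_E(e,e')<r<1$ and take a disc $\phi$ with $\phi(0)=e$ and
$\phi(r)=e'.$ Clearly, $l_M(b,b')\le r.$ The disc $h$ from Step 2 satisfies
$h(0)=y,$ and $h(r)\sim y'$ by (\ref{curve}) and (T). Thus $y'=g(1)h(r)$ for an
entire family $g$ with $g(0)=\id.$ We correct $h$ by this family, as is done
with matrix conjugations in \cite[Lemma 3]{Nik-Pfl}: the disc
$\zeta\mapsto g(\zeta/r)h(\zeta)$ shows that $l_Y(y,y')\le r.$

Finally, say that $e\in E$ and $(\pi(e),y)\in M\times Y$ are related if $y$ is
a transport of $e.$ Every point of either manifold is related to a point of the
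other, and we have just seen that $l_E$ and $l_{M\times Y}$ agree on related
pairs. The Kobayashi pseudodistance is the infimum of the sums of
$\tanh^{-1}l$ over finite chains. Hence $k_E$ and $k_{M\times Y}$ agree on
related pairs, and the product property of $k$ gives the second formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lsap}]
Use neighbourhoods of the form $V_M\times V_Y\subset U\times Y$ and apply
Theorem \ref{runge} with $P_1=\Delta\times r\B$ and $P=\Delta'\times r\B.$ If
$M$ and $Y$ have LSAP, take for $r$ the smaller of the radii belonging to $f$
and $h.$ If $E$ has LSAP, use maps $(f,h)$ with one constant component.
\end{proof}

It remains to prove Theorem \ref{lift}. For this we show that the orbits are
Oka manifolds.

\begin{proof}[Proof of Theorem \ref{lift}]
(a) By T.~Nagano's theorem \cite{Naga} on Lie algebras of real analytic vector
fields, $Y$ is a disjoint union of connected injectively immersed submanifolds,
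the leaves, whose tangent space at each point $y$ is $\{V(y):V\in\g\}.$ A
smooth map into $Y$ with values in a leaf is smooth as a map into that leaf
(cf.~\cite[\S3]{KMS}). In our case the leaves are complex manifolds, and they
are permuted by $\Aut Y.$

A trajectory of a smooth time-dependent field in $\g$ stays in one leaf. Hence
every orbit lies in a leaf $O,$ and, for $\Gamma$ as in (\ref{Gamma}),
$$O\times\C^r\ni(y,w)\mapsto\Gamma(w)y\in O$$
is holomorphic. By (G1), given a compact set $L\subset O,$ we can choose
$\Gamma$ so that $w\mapsto\Gamma(w)y$ is a submersion at $0$ for every
$y\in L.$ Thus the orbits contained in $O$ are open in $O,$ and so $O$ is a
single orbit. The existence of such maps for all $L$ means that $O$ is weakly
elliptic, and weakly elliptic manifolds are Oka \cite[Corollary 5.6.14]{For}.

The map $f$ lifts to a null-homotopic map into the universal covering of $M,$
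so we may assume that $M$ is simply connected. Let $E'$ be the union of all
transports of the orbit of $e.$ By (T), in a trivialization over a connected
set $U$ it has the form $U\times O$ with $O$ an orbit. Therefore $E'\to M$ is a
holomorphic fibre bundle with a connected Oka fibre, and the inclusion
$E'\to E$ is holomorphic. Since $f$ is null-homotopic, $f^\ast E'$ has a
continuous section with the value $e$ at $s.$ By the Oka principle
\cite[Theorem 5.4.4]{For}, a continuous section of a bundle with Oka fibre over
a Stein manifold can be deformed to a holomorphic one, keeping its value at a
given point. This gives $\phi.$

(b) If some transition function is not locally constant, then $\g\neq0.$ By
Lemma \ref{aut}, some entire family $g$ has a velocity $V$ with $V(y)\neq0$ at
a point $y.$ Take an embedding $\iota:\D^{n-1}\to Y$ with $\iota(0)=y$ which is
transversal to $V(y).$ Then $(\zeta,x)\mapsto g(\zeta)\iota(x)$ has rank $n$ at
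the origin.
\end{proof}

\end{document}
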